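# Canonical modules and local cohomology of multi-section rings, with or without finite generation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashimoto and Kurano computed the canonical module, that is, the dual of the top local cohomology, of a Noetherian multi-section ring whose lattice contains an ample divisor. We compute it without assuming either ampleness or the Noetherian property. Under ampleness, their formula turns out to be *equivalent* to finite generation. This follows from a vanishing theorem that also applies to invariant rings. In the Noetherian case we compute local cohomology in every degree by a spectral sequence indexed by the GIT fan. We deduce that every finitely generated Cox ring of a complex K3 surface is Gorenstein.

## 1. Introduction

Let $X$ be a normal projective variety of positive dimension over a field $k$, with $H^0(X,\mathcal O_X)=k$. Let $D_1,\dots,D_s$ be Weil $\mathbb Q$-divisors. Put $\Lambda=\mathbb Z^s$, $D_\lambda=\sum\lambda_iD_i$, and
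$$R=\bigoplus_{\lambda\in\Lambda}H^0(X,\lfloor D_\lambda\rfloor)\,t^\lambda\subset k(X)[\Lambda].$$
We assume that $D_\lambda$ is not principal for $\lambda\ne0$. For integral divisors this is the linear independence hypothesis of [HK]. A multiple of the degree with respect to an ample divisor then gives an $\mathbb N$-grading of $R$ with degree zero part $k$.

Let $\mathfrak m$ be the irrelevant ideal and $n=\operatorname{trdeg}_kR$. By Lemma 2.1 below, $n=\dim R$. We use Grothendieck's definition $H^i_{\mathfrak m}(M)=H^i_{\{\mathfrak m\}}(\operatorname{Spec}R,\widetilde M)$. As in [HK, Definition 2.2], $\omega_R$ is the graded $k$-dual of $H^n_{\mathfrak m}(R)$.

### Previous results

Hashimoto and Kurano [HK], extending Watanabe [W], proved that
$$\omega_R\cong\bigoplus_\lambda H^0(X,K_X+\lceil D_\lambda\rceil)\,t^\lambda \tag{HK}$$
if some $D_\lambda$ is ample Cartier and $R$ is Noetherian. Kurano [Ku] treated the $\mathbb N^s$-graded variant. Hashimoto [Has] allowed more general base schemes, still with an ample divisor in the lattice. Braun [Bra] treated Cox rings graded by groups with torsion. Petersen and Süss [PS] computed the canonical divisor of a complex variety with torus action from its polyhedral divisors. These results concern finitely generated rings, and only their top local cohomology.

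Lower local cohomology is given by the Serre–Grothendieck correspondence when $s=1$, and by Ishida's complex for semigroup rings ([I]; see also [MOY]). Cox rings of varieties of Fano type in characteristic zero are Gorenstein [Bro, GOST, Bra]. Finitely generated Cox rings of varieties of Calabi–Yau type are log canonical [KO], but need not be Cohen–Macaulay (see Gongyo's example in [Bro]).

### Results

Let $Q$ be the localization of $R$ at all nonzero homogeneous elements, and let $L=Q_0$, a subfield of $k(X)$. A prime divisor $F\subset X$ defines a valuation
$$w_F\Big(\sum a_\lambda t^\lambda\Big)=\min_\lambda\big(\operatorname{ord}_Fa_\lambda+\operatorname{coeff}_FD_\lambda\big).$$
Call $F$ *essential* if the prime $\mathfrak p_F=\{g\in R:w_F(g)>0\}$ has height one.

Fix a nonzero rational section $\eta$ of the dualizing sheaf of a model of $L/k$. If $v=c\operatorname{ord}_Z$ for a prime divisor $Z$ on a normal model of $L$, put $a_\eta(v)=c(1+\operatorname{ord}_Z\eta)$. If $v$ is trivial, put $a_\eta(v)=0$.

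**Theorem A.** *No positivity is assumed of the $D_i$.*

1. *If $R$ is not Noetherian, then $H^n_{\mathfrak m}(R)=0$, so $\omega_R=0$.*
2. *If $R$ is Noetherian, then $w_F|_L$ is trivial or divisorial for each essential $F$, and as graded modules*
$$\omega_R\cong\{g\in Q:\ w_F(g)+a_\eta(w_F|_L)>0\text{ for all essential }F\}.$$
3. *Suppose $R$ is Noetherian and some $D_\lambda\sim_{\mathbb Q}H+N$, with $H$ ample and $N\geq0$. Then the union $E$ of the inessential divisors lies in $\operatorname{Supp}N$, and*
$$\omega_R\cong\bigoplus_\mu H^0(X\setminus E,K_X+\lceil D_\mu\rceil)\,t^\mu.$$

*In particular, if some $D_\lambda$ is ample Cartier, then* (HK) *holds if and only if $R$ is Noetherian.*

Part (1) is a case of the following criterion.

**Theorem B.** *Let $R$ be any normal $\mathbb N$-graded domain with $R_0=k$ that is a subalgebra of a finitely generated $k$-domain. Put $n=\operatorname{trdeg}_kR$ and $\mathfrak m=R_+$. Then*
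$$R\text{ is finitely generated}\iff H^n_{\mathfrak m}(R)\neq0.$$
*If $R$ is not finitely generated, then $H^i_{\mathfrak m}(M)=0$ for all $i\ge n$ and all $R$-modules $M$.*

For example, this applies to $k[V]^G$ for any subgroup $G\subset GL(V)$, the setting of Hilbert's fourteenth problem.

For the lower local cohomology, let $R$ be Noetherian and let $\Sigma$ be its GIT fan. A cone $\sigma\in\Sigma$ has a projective quotient $Y_\sigma$, and a graded module $M$ defines sheaves $\mathcal M_\sigma(\lambda)$ on $Y_\sigma$. The definitions are recalled in §4.

**Theorem C.** *For every graded $R$-module $M$ and every $\lambda\in\Lambda$ there is a spectral sequence*
$$E_1^{a,b}=\bigoplus_{\dim\sigma=a}H^b(Y_\sigma,\mathcal M_\sigma(\lambda))\ \Longrightarrow\ H^{a+b}_{\mathfrak m}(M)_\lambda,$$
*whose differential $d_1$ is a signed sum of pullback maps. There is a corresponding sequence at every homogeneous prime (Theorem 4.1).*

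By (HK), a Noetherian Cox ring has a free canonical module. For K3 surfaces, Theorem C lets us prove that it is also Cohen–Macaulay.

**Theorem D.** *If the Cox ring of a complex projective K3 surface is finitely generated, then it is Gorenstein.*

To my knowledge, Theorems A(1), B, C and D are new. Over $\mathbb C$, Theorem A(2) is essentially the Petersen–Süss formula expressed on $X$. We prove it over any field.

## 2. Proof of Theorem B

If $R$ is finitely generated, then $H^n_{\mathfrak m}(R)\ne0$ by Grothendieck's nonvanishing theorem. For the converse we exhaust the punctured spectrum by quasi-compact open sets. The punctured spectrum need not be quasi-compact, so the main point is to control a $\varprojlim^1$ term.

A *model* of $R$ is a finitely generated normal graded subalgebra $A\subset R$ with the same fraction field. The field $\operatorname{Frac}R$ is finitely generated, and normalization of a finitely generated domain is finite. Hence every finite subset of $R$ lies in a model.

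The first lemma is well known; compare [G].

**Lemma 2.1.** *For each model $A$ there is a nonzero homogeneous $f\in A$ with $A_f=R_f$. In particular, $\dim R=n$.*

*Proof.* Let $B\supset R$ be a finitely generated domain. By generic freeness, $B_f$ is faithfully flat over $A_f$ for some $0\neq f\in A$. Thus $R\subset B_f\cap\operatorname{Frac}A=A_f$. If $r\in R$ is homogeneous and $f^jr\in A$, then the top component of $f^jr$ lies in $A$. So we may replace $f$ by its top component. Finally, $n=\dim R_f\le\dim R\le\operatorname{trdeg}_kR$. ∎

We use the local Hartshorne–Lichtenbaum theorem [Har, Theorem 3.1] in the following form. If $O$ is an excellent normal local ring of dimension $m$ and $\dim O/I>0$, then $H^m_I(M)=0$ for all $O$-modules $M$.

**Lemma 2.2.** *Let $T$ be a normal projective variety of dimension $m\geq1$ and let $\mathcal F$ be quasi-coherent. For closed $Z\subset T$ put $h(Z)=H^m_Z(T,\mathcal F)$. If $Z$ is connected and $W\subset Z$ is closed and nonempty, then $h(W)\to h(Z)$ is surjective. In particular, $H^m(T\setminus W,\mathcal F)=0$.*

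*Proof.* First suppose that $Z$ is irreducible of positive dimension and $Z\setminus W$ is affine. The sheaf $\mathcal H^m_Z(\mathcal F)$ vanishes at closed points by the Hartshorne–Lichtenbaum theorem, and at other points for dimension reasons. Each $\mathcal H^b_Z(\mathcal F)$ is a union of quasi-coherent sheaves on thickenings of $Z$, so it has no higher cohomology on $Z\setminus W$. Hence $H^m_{Z\setminus W}(T\setminus W,\mathcal F)=0$, and $h(W)\to h(Z)$ is onto.

By Mayer–Vietoris, $h(Z_1)\oplus h(Z_2)\to h(Z_1\cup Z_2)$ is always onto. Noetherian induction now shows that every $h(Z)$ is the sum of the images of the $h(\{z\})$, for closed points $z\in Z$.

If $z,z'$ lie on an integral curve $\Gamma\subset Z$, then $h(\{z\})$ and $h(\{z'\})$ both surject onto $h(\Gamma)$ by the first paragraph. So they have the same image in $h(Z)$. If $Z$ is connected, any two closed points are joined by a chain of curves. Thus each $h(\{z\})$ surjects onto $h(Z)$, which proves the first assertion. For the second, take $Z=T$. ∎

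The next lemma gives a bound that does not depend on $A'$.

**Lemma 2.3.** *Let $A\subset A'$ be models, and let $f\in A$ be nonzero and homogeneous of positive degree, with $A_f=A'_f$. The number of connected components of $Z=V_+(A_+A')\subset\operatorname{Proj}A'$ is at most the number of irreducible components of $V_+(f)\subset\operatorname{Proj}A$.*

*Proof.* Put $T=\operatorname{Proj}A$ and $T'=\operatorname{Proj}A'$. Choose $e$ so that the $e$-th Veronese subrings of $A$ and $A'$ are generated in degree one. The linear system $A_e\subset H^0(T',\mathcal O(e))$ has base locus $Z$. It defines a birational map $T'\dashrightarrow T$ that identifies the two open sets $D_+(f)$.

Let $p:\widetilde T\to T'$ be the normalized blow-up of the base ideal, and let $q:\widetilde T\to T$ be the induced morphism. Then
$$p^*\mathcal O(e)=q^*\mathcal O(e)\otimes\mathcal O(H),$$
where $H$ is an effective Cartier divisor with support $p^{-1}(Z)$. The open set $p^{-1}(D_+(f))$ maps isomorphically, hence properly, onto $D_+(f)\subset T$. It therefore equals $q^{-1}(D_+(f))$, and so $q(H)\subset V_+(f)$.

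Write $H=\sum H_\Gamma$ according to the connected components $\Gamma$ of $Z$. The $H_\Gamma$ are nonzero effective Cartier divisors with disjoint supports. Let $\gamma$ be an integral curve contracted by $q$. If $\gamma\not\subset H_\Gamma$, then $H_\Gamma\cdot\gamma\ge0$. If $\gamma\subset H_\Gamma$, then
$$H_\Gamma\cdot\gamma=H\cdot\gamma=p^*\mathcal O(e)\cdot\gamma\ge0.$$
So $H_\Gamma$ is $q$-nef.

By the negativity lemma, a nonzero effective $q$-nef Cartier divisor is not $q$-exceptional ([KM, Lemma 3.39]; see [B+, §2] for excellent schemes). Thus each $H_\Gamma$ contains the strict transform of a component of $V_+(f)$. These components are distinct because the $H_\Gamma$ are disjoint. ∎

*Proof of Theorem B.* Suppose $R$ is not finitely generated. It has countable dimension over $k$, so it is the union of a chain of models $A^{(1)}\subsetneq A^{(2)}\subsetneq\cdots$. Choose $f\in A^{(1)}$ as in Lemma 2.1. After multiplying it by a homogeneous element, we may assume it has positive degree. For $j\le l$ put
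$$U_j=\operatorname{Spec}R\setminus V(A^{(j)}_+R),\qquad T_l=\operatorname{Proj}A^{(l)},\qquad Z_{j,l}=V_+(A^{(j)}_+A^{(l)})\subset T_l.$$
The $U_j$ increase, and their union is $U=\operatorname{Spec}R\setminus\{\mathfrak m\}$.

If $j<l$, then $Z_{j,l}\neq\emptyset$. Otherwise $A^{(l)}$ would be finite over $A^{(j)}$ by the graded Nakayama lemma, hence equal to it by normality. Since $Z_{j,l}$ misses $D_+(f)$, it follows that $m:=\dim T_l=n-1$ is at least $1$.

The morphism $U_l\to T_l$ is affine, since the preimage of $D_+(g)$ is $\operatorname{Spec}R_g$. The preimage of $T_l\setminus Z_{j,l}$ is $U_j$. Let $\mathcal F_l$ be the direct image of $\widetilde M|_{U_l}$. Then
$$H^i(U_j,\widetilde M)=H^i(T_l\setminus Z_{j,l},\mathcal F_l).$$
Taking $l=j+1$ and using Lemma 2.2, we obtain
$$H^i(U_j,\widetilde M)=0\qquad(i\ge m). \tag{2.1}$$

We claim that the inverse system $H^{m-1}(U_j,\widetilde M)$ satisfies the Mittag-Leffler condition. Fix $j$, and let $c$ be the number of irreducible components of $V_+(f)\subset T_j$. Take $j\le j'\le l$, and compute $h(\cdot)$ on $T_l$ with coefficients in $\mathcal F_l$.

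Compare the long exact sequences for the supports $Z_{j',l}\subset Z_{j,l}$. They show that the image of
$$H^{m-1}(U_{j'},\widetilde M)\longrightarrow H^{m-1}(U_j,\widetilde M) \tag{2.2}$$
is the preimage, under the connecting map, of $\operatorname{im}\big(h(Z_{j',l})\to h(Z_{j,l})\big)$. By Lemma 2.2, this last image is $\bigoplus h(\Gamma)$, summed over the connected components $\Gamma$ of $Z_{j,l}$ that meet $Z_{j',l}$.

This set of components decreases as $j'$ grows, and it has at most $c$ elements by Lemma 2.3. So the image of (2.2) takes at most $c+1$ values for $j\le j'\le l$. Since $l$ is arbitrary, these images stabilize. This proves the claim.

Now use the Milnor sequence
$$0\to{\varprojlim}^1H^{i-1}(U_j,\widetilde M)\to H^i(U,\widetilde M)\to\varprojlim H^i(U_j,\widetilde M)\to0.$$
By (2.1) and the claim, $H^i(U,\widetilde M)=0$ for $i\geq m$. Since $m\geq1$, these groups are the $H^{i+1}_{\mathfrak m}(M)$. ∎

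## 3. Proof of Theorem A

**(1)** We have
$$R=\{g\in k(X)[\Lambda]:w_F(g)\ge0\text{ for all }F\}, \tag{3.1}$$
so $R$ is normal. Also $R\subset\mathcal O(X')[\Lambda]$ for any nonempty affine open $X'$ missing the supports of the $D_i$. Theorem B therefore applies. For a positively graded $k$-algebra, being Noetherian and being finitely generated are equivalent.

**(2)** Every homogeneous prime $\mathfrak p$ of height one is some $\mathfrak p_F$. To see this, take a homogeneous $0\ne g\in\mathfrak p$. Only finitely many $F$ have $w_F(g)>0$. By (3.1), a product of powers of the corresponding $\mathfrak p_F$ lies in $gR$. So $\mathfrak p$ contains one of these nonzero primes, and hence equals it.

For essential $F$, the restriction of $w_F$ to $\operatorname{Frac}R$ is a positive multiple of the normalized valuation $v$ of the discrete valuation ring $R_{\mathfrak p_F}$.

By [HK, Remark 3.4], $\omega_R$ is the module of sections of the equivariant dualizing sheaf of $\operatorname{Spec}R$. Write $Q=L[u_1^{\pm1},\dots,u_r^{\pm1}]$ with homogeneous $u_i$, and put $d\log u=\bigwedge_i du_i/u_i$. Then $\omega_R\otimes Q$ is free on the degree zero element $\theta=\eta\otimes d\log u$. Since $\omega_R$ is graded and reflexive, it consists of the $g\theta$ with $g\in Q$ and $v(g)+v(\theta)\ge0$ for all $v$ as above. The inequality in (2) is unchanged by scaling the valuation, so it suffices to prove
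$$v(\theta)=a_\eta(v|_L)-1. \tag{3.2}$$
Put $B=\{g\in Q:v(g)\ge0\}$. This is a graded ring, and $R_{\mathfrak p_F}$ is a localization of it.

Suppose $v|_L$ is trivial. After a monomial change of coordinates, $v(u_1)=1$ and $v(u_i)=0$ for $i>1$. Then $B=L[u_1,u_2^{\pm1},\dots,u_r^{\pm1}]$, so $v(\theta)=-1$, as required.

Otherwise let $O$ be the valuation ring of $v|_L$. Let $y$ be a uniformizer of $O$, and put $e=v(y)$. Every nonzero homogeneous element of $Q$ is a unit of $O$ times a Laurent monomial in $y,u_1,\dots,u_r$. So the group of these monomials has a basis $x,z_1,\dots,z_r$ with $v(x)=1$ and $v(z_i)=0$. The natural map
$$O\otimes_{k[y]}k[x,z_1^{\pm1},\dots,z_r^{\pm1}]\longrightarrow B$$
is thus surjective. It is also injective, because its source is flat over $O$ and becomes $Q$ when $y$ is inverted.

In particular, the residue field of $v$ is $(O/y)(z_1,\dots,z_r)$. This field has transcendence degree $n-1$. So $O/y$ has transcendence degree $\operatorname{trdeg}_kL-1$, and $v|_L$ is divisorial.

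By flat base change from $k[y]$, the relative dualizing module $\omega_{B/O}$ is generated by
$$\frac{dx\wedge d\log z}{dy}=\pm\frac xy\,d\log u.$$
Since $\omega_B=\omega_O\otimes\omega_{B/O}$, we get $v(\theta)=e\operatorname{ord}_O(\eta)+e-1$. This is (3.2).

**(3)** Let $F\not\subset\operatorname{Supp}N$. For large divisible $j$, choose $H'\in|jH|$ containing $\operatorname{Supp}N$ but not $F$. The divisor $H'+jN$ corresponds to some $f\in R_{j\lambda}$, and
$$R_f=\bigoplus_\mu H^0(X\setminus H',\lfloor D_\mu\rfloor)\,t^\mu.$$
As $X\setminus H'$ is affine, $Q=k(X)[\Lambda]$. Localizing $R_f$ at the generic point of $F$ gives $\{g\in Q:w_F(g)\ge0\}$. Hence $R_{\mathfrak p_F}$ is the valuation ring of $w_F$, and $F$ is essential.

Now $L=k(X)$, and we take $K_X=\operatorname{div}\eta$. For $g=at^\mu$, the inequality in (2) says exactly that
$$\operatorname{ord}_Fa+\operatorname{coeff}_F(K_X+\lceil D_\mu\rceil)\ge0.$$
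This proves (3). The last assertion of the theorem follows from (1) and from (3) with $N=0$, since the right side of (HK) is nonzero under ampleness. ∎

**Example.** The set $E$ cannot be omitted in (3). Let $X$ be the minimal resolution of the cone in $\mathbb P^3$ over a smooth plane cubic, with exceptional curve $E$. Let $s=1$ and let $D_1$ be the pullback of a hyperplane. Then $R$ is a cubic hypersurface ring in four variables, so $\omega_R=R(-1)$. However, $H^0(X,K_X+D_1)=H^0(X,-E)=0$.

## 4. Local cohomology in all degrees

In this section $R$ is Noetherian. We use the description of GIT by orbit cones [BH].

For a homogeneous prime $\mathfrak q$, let $C(\mathfrak q)\subset\Lambda_{\mathbb R}$ be the cone generated by the degrees of homogeneous elements outside $\mathfrak q$. There are finitely many such cones, since each is generated by some of the degrees in a fixed finite set of homogeneous generators of $R$. Put $C=C(0)$. Let $\Sigma$ be any rational fan with support $C$ such that every $C(\mathfrak q)$ is a union of cones of $\Sigma$. The GIT fan and its refinements have this property.

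For $\sigma\in\Sigma$, choose a lattice point $\chi$ in the relative interior $\sigma^\circ$, and put
$$U_\sigma=\bigcup_{j>0,\ g\in R_{j\chi}}\operatorname{Spec}R_g,\qquad Y_\sigma=\operatorname{Proj}\bigoplus_{j\ge0}R_{j\chi}.$$
A homogeneous prime $\mathfrak q$ lies in $U_\sigma$ if and only if $\sigma\subset C(\mathfrak q)$. So $U_\sigma$ and its good quotient $Y_\sigma$ do not depend on $\chi$.

Let $\mathcal M_\sigma(\lambda)$ be the sheaf on $Y_\sigma$ whose sections over $D_+(g)$ are $(M_g)_\lambda$. If $\tau$ is a face of $\sigma$, written $\tau\le\sigma$, then $U_\sigma\subset U_\tau$ induces a morphism $Y_\sigma\to Y_\tau$ and pullback maps on these sheaves.

Fix a homogeneous prime $\mathfrak p$. Choose $\tau\in\Sigma$ with $\tau\subset C(\mathfrak p)$ and $\dim\tau=\dim C(\mathfrak p)$, and let $y\in Y_\tau$ be the image of $\mathfrak p$. For a scheme $Y$ over $Y_\tau$, write $H^b_y(Y,-)$ for the cohomology of $Y\times_{Y_\tau}\operatorname{Spec}\mathcal O_y$ with supports in the closed fibre. The subscript $(\mathfrak p)$ denotes localization at the homogeneous elements outside $\mathfrak p$.

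**Theorem 4.1.** *We have $\dim R/\mathfrak p=\dim\tau+\dim\overline{\{y\}}$. For every graded module $M$ there is a spectral sequence*
$$E_1^{a,b}=\bigoplus_{\substack{\sigma\ge\tau\\ \dim\sigma=\dim\tau+a}}H^b_y(Y_\sigma,\mathcal M_\sigma(\lambda))\ \Longrightarrow\ H^{a+b}_{\mathfrak p}(M_{(\mathfrak p)})_\lambda .$$
*The differential $d_1$ is the sum of the pullback maps, with the incidence signs of the oriented cones.*

Theorem C is the case $\mathfrak p=\mathfrak m$ and $\tau=0$.

*Proof.* Choose a homogeneous $g\notin\mathfrak p$ of degree $\chi\in\tau^\circ$. Put $B=R_g\otimes_{(R_g)_0}\mathcal O_y$, so that $B_0=\mathcal O_y$.

Let $\mathfrak q$ be a homogeneous prime of $B$, which we identify with its contraction to $R$. Suppose that $\mathfrak q$ lies over $y$ and that $\chi\in C(\mathfrak q)^\circ$. For homogeneous $h\in R\setminus\mathfrak q$, there are $i,j>0$ and a homogeneous $h'\in R\setminus\mathfrak q$ with $\deg(h^ih')=j\chi$. Then $h^ih'/g^j$ is a unit of $\mathcal O_y$, so $h$ is a unit of $B$. Thus $\mathfrak q$ is the unique maximal homogeneous ideal of $B$.

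This applies to $\mathfrak p$. So $B=R_{(\mathfrak p)}$, and
$$\mathfrak q\text{ lies over }y\text{ and }\chi\in C(\mathfrak q)^\circ\iff\mathfrak q=\mathfrak p. \tag{4.1}$$
Moreover, $B/\mathfrak pB$ is a Laurent polynomial ring over $k(y)$ in $\dim\tau$ variables. This gives the dimension formula.

Let $J^\bullet$ be a graded injective resolution of $M_{(\mathfrak p)}$ over $B$. Consider the double complex
$$K^{a,b}=\bigoplus_{\substack{\sigma\ge\tau\\ \dim\sigma=\dim\tau+a}}\Gamma_y\big(U_\sigma\cap\operatorname{Spec}B,\widetilde{J^b}\big),$$
where $\Gamma_y$ denotes sections supported over $y$.

By [GW], each $J^b$ is a direct sum of shifted graded injective hulls $J$ of modules $B/\mathfrak q$. On such a $J$, homogeneous elements outside $\mathfrak q$ act bijectively, and elements of $\mathfrak q$ act locally nilpotently. Čech complexes then show that $\widetilde J$ is acyclic for the functors defining $K$. They also show that the term indexed by $\sigma$ is $J$ if $\mathfrak q$ lies over $y$ and $\sigma\subset C(\mathfrak q)$, and is zero otherwise. Since $U_\sigma\to Y_\sigma$ is affine, the cohomology of the columns in degree $\lambda$ is the stated $E_1$ page.

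Now consider the row belonging to a summand $J$ with $\mathfrak q$ over $y$. Let $\overline{C(\mathfrak q)}$ be the image of $C(\mathfrak q)$ in $\Lambda_{\mathbb R}/\operatorname{span}\tau$. It is subdivided by the images of the cones $\sigma$ with $\tau\le\sigma\subset C(\mathfrak q)$. So the row is the cellular complex computing the compactly supported cohomology $H_c^*(\overline{C(\mathfrak q)},J)$.

A closed convex polyhedral cone that is not a linear space is homeomorphic to a closed half-space, so its compactly supported cohomology vanishes. The cone $\overline{C(\mathfrak q)}$ is a linear space exactly when $\chi\in C(\mathfrak q)^\circ$. By (4.1), the row is therefore exact unless $\mathfrak q=\mathfrak p$. In that case it consists of $J$ in position $a=0$.

Hence the total complex of $K$ is quasi-isomorphic to $\Gamma_{\mathfrak p}(J^\bullet)$. This identifies the abutment. ∎

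## 5. Cox rings of K3 surfaces

From now on $k=\mathbb C$. The first lemma restricts the degrees in which Theorem 4.1 has to be evaluated. Its Euler operator argument is a multigraded form of an idea of Ma and Zhang [MZ].

**Lemma 5.1.** *Suppose $R$ is Noetherian and Du Bois, but not Cohen–Macaulay. Then $H^i_{\mathfrak p}(R_{(\mathfrak p)})_\lambda\ne0$ for some homogeneous prime $\mathfrak p$, some $i<\operatorname{ht}\mathfrak p$, and some $\lambda\in\Lambda\cap\operatorname{span}C(\mathfrak p)$.*

*Proof.* Write $R=S/I$, where $S$ is a polynomial ring in variables $x_i$ of degrees $\delta_i\in\Lambda$. Put $\omega_S=S(-\sum\delta_i)$. For some $j>\operatorname{ht}I$, the module $W=\operatorname{Ext}^j_S(R,\omega_S)$ is nonzero. Choose a homogeneous $z\in W$ whose annihilator is a prime $\mathfrak P$. Put $\mathfrak p=\mathfrak P/I$ and $h=\operatorname{ht}\mathfrak P$.

Because $R$ is Du Bois, the natural map $W\to H^j_I(\omega_S)$ is injective, by Ma–Schwede–Shimomoto [MSS].

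Let $\nu$ be a rational linear form vanishing on $C(\mathfrak p)$. The Čech complex shows that the operator $\sum_i\nu(\delta_i)\,\partial_i x_i$ acts on the degree $\mu$ part of $H^j_I(\omega_S)$ as multiplication by $\nu(\mu)$. For each $i$, either $x_i\in\mathfrak P$, and then $x_iz=0$, or else $\nu(\delta_i)=0$. So $\nu(\deg z)=0$. It follows that $\deg z\in\operatorname{span}C(\mathfrak p)$.

Since $S$ is regular, $J=H^h_{\mathfrak P}(\omega_S)_{(\mathfrak P)}$ is graded injective, and graded local duality gives
$$H^{h-j}_{\mathfrak p}(R_{(\mathfrak p)})\cong\operatorname{Hom}_{S_{(\mathfrak P)}}(W_{(\mathfrak P)},J).$$
Choose a homogeneous $0\ne z'\in J$ killed by $\mathfrak P$. The same operator argument gives $\deg z'\in\operatorname{span}C(\mathfrak p)$. By injectivity of $J$, the assignment $z\mapsto z'$ extends to a nonzero homomorphism of degree $\lambda=\deg z'-\deg z$. Finally, $h-j<h-\operatorname{ht}I=\operatorname{ht}\mathfrak p$. ∎

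Let $X$ be a projective K3 surface. A negative definite configuration of curves on $X$ is an ADE configuration of $(-2)$-curves. It has simple normal crossings, and it can be contracted to rational double points on a projective surface. We write $\equiv$ for numerical equivalence.

**Lemma 5.2.** *Let $\pi:X\to Y$ be a birational morphism onto a normal projective surface. Let $\Delta$ be an exceptional $\mathbb Q$-divisor with coefficients in $[0,1)$, and let $\mathcal L$ be a line bundle with $\mathcal L\equiv_\pi-\Delta$. Then $R^1\pi_*\mathcal L=0$ and $\pi_*\mathcal L$ is reflexive.*

*Proof.* Since $\mathcal L^{-1}\equiv_\pi K_X+\Delta$, Kawamata–Viehweg vanishing gives $R^1\pi_*\mathcal L^{-1}=0$.

Working locally on $Y$, let $s$ be a nonzero rational section of $\mathcal L^{-1}$ that is regular off the exceptional locus. The divisor $\operatorname{div}s-\Delta$ is numerically $\pi$-trivial and has effective pushforward. It is effective by the negativity lemma, so $s$ is regular. Hence $\pi_*\mathcal L^{-1}$ is reflexive, or equivalently maximal Cohen–Macaulay.

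By duality, $R\pi_*\mathcal L=R\mathcal Hom(\pi_*\mathcal L^{-1},\omega_Y)$. This is a maximal Cohen–Macaulay sheaf in degree zero. ∎

The Cox ring of $X$ is finitely generated if and only if $\operatorname{Aut}X$ is finite [AHL]. We need the following part of Nikulin's classification ([N]; see also [Ro]).

> If $\operatorname{Aut}X$ is finite and $\operatorname{Pic}X$ has rank at least $17$, then $\operatorname{Pic}X$ is $U\oplus E_8\oplus E_7$, $U\oplus E_8^2$ or $U\oplus E_8^2\oplus A_1$.

In these three cases the transcendental lattice $T_X$ has rank at least $3$ and discriminant of absolute value at most $2$.

**Lemma 5.3.** *Suppose $\operatorname{Aut}X$ is finite. Let $\Delta$ be a $\mathbb Q$-divisor with coefficients in $[0,1)$ whose support is negative definite or empty. If a line bundle $\mathcal L$ satisfies $\mathcal L\equiv-\Delta$, then $H^1(X,\mathcal L)=0$.*

*Proof.* Suppose not, and let $\pi:X\to Y$ contract $\operatorname{Supp}\Delta$. By Lemma 5.2, $\pi_*\mathcal L$ is reflexive and has nonzero $H^1$. Its class in $\operatorname{Cl}Y$ is torsion.

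The associated cyclic cover $A\to Y$ is étale over $Y_{\rm reg}$. So $A$ has at most rational double points, $K_A\sim0$, and $H^1(A,\mathcal O_A)\neq0$. Its minimal resolution is therefore an abelian surface. An abelian surface contains no rational curves, so $A$ itself is abelian.

Dividing out the translations in the Galois group, we may write $Y=A/G$. Here $G=\langle g\rangle$ is nontrivial and acts faithfully on the tangent space through $SL_2$. Thus $g$ has a fixed point and has order $2$, $3$, $4$ or $6$.

Let $\Gamma$ be the lattice spanned by the exceptional curves of $\pi$, and let $\overline\Gamma$ be its primitive closure in $H^2(X,\mathbb Z)$. The group $\overline\Gamma/\Gamma=(\operatorname{Cl}Y)_{\rm tors}$ is dual to the abelianization of $\pi_1(Y_{\rm reg})=\mathbb Z^4\rtimes G$. This abelianization is $G\times\mathbb Z^4/(1-g)\mathbb Z^4$, and its second factor has order $16,9,4,1$ in the four cases.

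The singularities of $A/G$ are classical [Be]. Writing $r_\ell$ for the $\ell$-rank of a finite abelian group, we obtain:

| order of $g$ | $\Gamma$ | $\ell$ | $r_\ell(\Gamma^*/\Gamma)$ | $r_\ell(\overline\Gamma/\Gamma)$ | $\operatorname{rank}\Gamma^\perp$ |
|---|---|---|---|---|---|
| 2 | $16A_1$ | 2 | 16 | $\le5$ | 6 |
| 3 | $9A_2$ | 3 | 9 | $\le3$ | 4 |
| 4 | $4A_3+6A_1$ | 2 | 10 | $\le3$ | 4 |
| 6 | $A_5+4A_2+5A_1$ | 2 | 6 | $\le1$ | 4 |

Since $H^2(X,\mathbb Z)$ is unimodular, the discriminant group of $\Gamma^\perp$ is isomorphic to $\overline\Gamma^*/\overline\Gamma$. Its $\ell$-rank is at least $r_\ell(\Gamma^*/\Gamma)-2r_\ell(\overline\Gamma/\Gamma)$, hence at least $6,3,4,4$ respectively. So the intersection form on $\Gamma^\perp$ has rank at most $1$ modulo $\ell$.

On the other hand, $\operatorname{Pic}X$ has rank at least $17$. By Nikulin's classification, the form on $T_X\subset\Gamma^\perp$ has rank at least $2$ modulo $\ell$. This is a contradiction. ∎

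### Proof of Theorem D

Let $R$ be the Cox ring, graded by $\Lambda=\operatorname{Pic}X$ of rank $s$. Then $\dim R=s+2$, and $\omega_R\cong R$ by (HK). It remains to show that $R$ is Cohen–Macaulay.

The ring $R$ is log canonical [KO], and log canonical singularities are Du Bois [KK]. Fix $\mathfrak p,\tau,y$ as in Theorem 4.1, and fix $\lambda\in\Lambda\cap\operatorname{span}\tau$. By Lemma 5.1, it suffices to show that
$$H^i_{\mathfrak p}(R_{(\mathfrak p)})_\lambda=0\qquad\text{for }i\ne\operatorname{ht}\mathfrak p.$$

Since $X$ is a Mori dream surface, nef divisors are semiample, and the Zariski decomposition $\chi=P(\chi)+N(\chi)$ is linear on the cones of a finite rational fan [HuK]. We take $\Sigma$ to refine that fan. For $\chi\in\sigma^\circ$, the class $P(\chi)$ defines a morphism $\pi_\sigma:X\to Y_\sigma$ with connected fibres. Call $\sigma$ *big* if $\dim Y_\sigma=2$, or equivalently if $\sigma^\circ\subset C^\circ$.

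**Step 1: one line bundle gives all the sheaves.** Extend $P$ and $N$ linearly from $\tau$ to its span, and put
$$\mathcal L=\mathcal O_X(D_\lambda-\lceil N(\lambda)\rceil),\qquad\Delta=\lceil N(\lambda)\rceil-N(\lambda).$$
Then $\mathcal L\equiv P(\lambda)-\Delta$.

If $\chi\in\tau^\circ$ and $\chi'\in\tau$, then $\chi-\epsilon\chi'\in\tau$ for small $\epsilon>0$. Hence $\operatorname{Supp}\Delta\subset\operatorname{Supp}N(\chi)$, and $P(\lambda)$ is trivial on curves contracted by $\pi_\tau$. The same argument applied to $\sigma\ge\tau$ shows that $\pi_\sigma$ contracts $\Delta$ and that $\mathcal L\equiv_{\pi_\sigma}-\Delta$.

We claim that for $M=R$ and all $\sigma\ge\tau$,
$$\mathcal M_\sigma(\lambda)=\pi_{\sigma*}\mathcal L.$$
Take a sufficiently divisible $\chi\in\sigma^\circ$ and $0\neq g\in R_\chi$. The divisor of $g$ is $G+N(\chi)$ with $G\in|P(\chi)|$, and $\pi_\sigma^{-1}(D_+(g))=X\setminus G$. For $j\gg0$ we have $\lambda+j\chi\in\sigma$. So every effective divisor of class $\lambda+j\chi$ contains $\lceil N(\lambda)\rceil+jN(\chi)$. Therefore, inside $\mathbb C(X)$,
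$$(R_g)_\lambda=\bigcup_jH^0\big(X,D_\lambda+jG+jN(\chi)\big)=\bigcup_jH^0(X,\mathcal L(jG))=H^0(X\setminus G,\mathcal L).$$
This proves the claim.

We thus have pullback maps
$$\alpha^b_\sigma:H^b_y(Y_\sigma,\mathcal M_\sigma(\lambda))\longrightarrow H^b_y(X,\mathcal L),$$
compatible with the maps that make up $d_1$. By Lemma 5.2, they are isomorphisms for big $\sigma$.

**Step 2: the top row.** Put $e=2-\dim\overline{\{y\}}$. By Theorem 4.1,
$$\operatorname{ht}\mathfrak p=s-\dim\tau+e.$$
The scheme $Y_\sigma\times_{Y_\tau}\operatorname{Spec}\mathcal O_y$ has dimension $e$ if $\sigma$ is big, and smaller dimension otherwise. So the rows $b>e$ of $E_1$ vanish, and only big cones contribute to the row $b=e$.

Let $\overline C$ be the image of $C$ in $\Lambda_{\mathbb R}/\operatorname{span}\tau$. The big cones give exactly the cells in the interior of $\overline C$, which is homeomorphic to $\mathbb R^{s-\dim\tau}$. Thus the row $b=e$ computes the compactly supported cohomology of this space with coefficients in $H^e_y(X,\mathcal L)$. It contributes only in total degree $\operatorname{ht}\mathfrak p$.

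**Step 3: the rows $b<e$ are exact.** If $\tau$ is not big, then $\overline C$ is not a linear space, so $H^*_c(\overline C)=0$. In that case any row in which all the $\alpha^b_\sigma$ are isomorphisms is exact. There are three cases.

*Case $\dim Y_\tau=2$.* Every $\sigma\geq\tau$ is big. By Lemma 5.2, $H^b_y(X,\mathcal L)$ is the local cohomology of a maximal Cohen–Macaulay module over the $e$-dimensional ring $\mathcal O_y$. So the rows $b<e$ vanish.

*Case $\dim Y_\tau=1$.* Here $\dim\mathcal O_y=e-1$, and $Y_\sigma=Y_\tau$ for every $\sigma\ge\tau$ that is not big. By the Hodge index theorem, $P(\lambda)$ is a multiple of the fibre class. So $\mathcal L^{-1}\equiv K_X+\Delta+\pi_\tau^*\Theta$ for a $\mathbb Q$-divisor $\Theta$, and $(X,\Delta)$ is klt.

Kollár's theorem [Ko, Chapter 10] says that all higher direct images of such a line bundle are torsion-free. On the smooth curve $Y_\tau$ they are locally free. By duality, so are the $R^j\pi_{\tau*}\mathcal L$.

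The Leray spectral sequence now gives $H^b_y(X,\mathcal L)=0$ for $b<e-1$, and
$$H^{e-1}_y(X,\mathcal L)=H^{e-1}_y(Y_\tau,\pi_{\tau*}\mathcal L).$$
So all $\alpha^b_\sigma$ with $b<e$ are isomorphisms, and these rows are exact.

*Case $\dim Y_\tau=0$.* Here $e=2$, $P(\lambda)=0$, and $H^b_y$ is ordinary cohomology. All $\alpha^0_\sigma$ are isomorphisms, so row $0$ is exact. The maps $\alpha^1_\sigma$ are injective by the Leray spectral sequence, and $H^1(X,\mathcal L)=0$ by Lemma 5.3. So row $1$ vanishes.

In every case $E_2$ is concentrated in total degree $\operatorname{ht}\mathfrak p$. Hence $R$ is Cohen–Macaulay, and therefore Gorenstein. ∎
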